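\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremn}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\newcommand\Mo[1]{\overline{M}_{0,#1}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On linear fibrations of $\Mo{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H10; Secondary 14D06, 14C20}
\keywords{Pointed rational curves, forgetful morphism, Kapranov map, nef divisor}
\maketitle

\section*{Introduction}

The space $\Mo{n}$ of stable $n$-pointed rational curves maps onto smaller spaces of the same kind: each set $I$ of at most $n-4$ markings gives a forgetful map
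$$\phi_I:\Mo{n}\to\Mo{n-|I|}.$$
In genus at least two, Gibney, Keel and Morrison \cite{GKM} showed that every fibration of the moduli space of stable pointed curves factors through a forgetful map. In genus zero one must also allow products of the $\phi_I$, called forgetful morphisms. Bruno and Mella \cite{BM} conjectured that every fibration of $\Mo{n}$ factors through one of these.

Their main result deals with linear fibrations, those whose general fiber is sent onto a linear space by one of Kapranov's birational morphisms $f_i:\Mo{n}\to\P^{n-3}$. The purpose of this note is to give a short proof of it.

\begin{theoremn}[{\cite[Theorem 2]{BM}}]\label{th:main}
Every linear fibration $f:\Mo{n}\to X$ can be written as $f=g\circ\psi$, where
$$\psi=\prod_{j=1}^k\phi_{I_j}:\Mo{n}\to\prod_{j=1}^k\Mo{n-|I_j|}$$
is a surjective forgetful morphism and $g$ is a birational morphism.
\end{theoremn}

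We work with a single line in a single fiber. A line in Kapranov's model amounts to a configuration of $n-1$ points in the plane, and the sets $I_j$ are read off from the collinearities among these points. The existence of $g$ comes from the following statement, which involves no fibration.

\begin{theoremn}\label{th:nefintro}
Let $C\subset\Mo{n}$ be an irreducible curve that meets $M_{0,n}$ and is mapped onto a line by a Kapranov map. Then there is a forgetful morphism $\psi$, depending only on $C$, which contracts $C$ and is such that every nef divisor class $D$ with $D\cdot C=0$ is a pullback by $\psi$.
\end{theoremn}

Theorem \ref{th:nefintro} is proved by deleting the points of the configuration one at a time. Each deletion splits off an effective curve class, on which $D$ must vanish. Adjunction along $C$ then shows that the target of $\psi$ has the dimension of $X$, and Theorem \ref{th:main} follows from Stein factorization.

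The only earlier proof of Theorem \ref{th:main} that we know is the one in \cite{BM}. It analyzes the relative position of certain linear spaces, builds an auxiliary blow-up of $\P^{n-3}$, and uses a relative Picard number and a comparison of relative numerical and linear equivalence. None of this is needed here, nor is any criterion for the surjectivity of forgetful morphisms. Theorem \ref{th:nefintro} also settles a point that is only asserted there, namely the passage from the general fiber of $\psi$ to all its fibers; see Remark \ref{rem:special}.

Several ingredients are borrowed. The use of adjunction to count dimensions is due to Bruno and Mella. The link between plane configurations, curves on $\Mo{n}$ and linear fibers of forgetful morphisms comes from Castravet and Tevelev \cite{CT1}, who also break curves into boundary curves in \cite{CT2}. The divisor classes $H_T$ below are studied in \cite{BELL}, where they are traced to Singh and to Etingof, Henriques, Kamnitzer and Rains. The splitting we use is the deletion and contraction of matroid theory. The closest relative of Theorem \ref{th:nefintro} known to us is a theorem of Choi \cite[Theorem 1.1]{Ch}, also proved by working in a basis of the Picard group adapted to forgetful maps. It characterizes pullbacks from a fiber product of two forgetful maps by their vanishing on all contracted F-curves. We do not use it.

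Section \ref{sec:prel} recalls Kapranov's construction. Theorem \ref{th:nefintro} is proved in Section \ref{sec:lines} and Theorem \ref{th:main} in Section \ref{sec:linear}.

\section{Preliminaries}\label{sec:prel}

The ground field is $\C$, and $n\geq4$. We use only the Kapranov map $f_n$, since the others differ from it by a relabelling. Put $N=\{1,\dots,n-1\}$ and
$$\P^{n-3}=\P(\C^N/\C\one),\qquad \one=(1,\dots,1).$$
For $S\subsetneq N$ with $|S|\geq3$, let $V_S\subset\P^{n-3}$ be the linear space on which the coordinates indexed by $S$ are all equal. It has codimension $|S|-1$. Let $E_S\subset\Mo{n}$ be the divisor of curves with a node separating the markings in $S$ from the others.

We need the following standard description of $f_n$. See \cite{Ka1}, \cite[Section 4.3]{Ka2}, \cite[Section 6]{Ha}, and \cite[Section 2]{GGL} for the coordinates.

\begin{theorem}[Kapranov]\label{th:kap}
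Given a stable curve with markings $q_1,\dots,q_n$, identify the component through $q_n$ with $\C\cup\{\infty\}$ so that $q_n=\infty$. For $a\in N$, let $x_a\in\C$ be the point $q_a$ if it lies on this component, and otherwise the node leading to $q_a$. Sending the curve to $[(x_a)_{a\in N}]$ defines a morphism $f_n:\Mo{n}\to\P^{n-3}$. This morphism is the iterated blow-up of the strict transforms of the $V_S$, in order of increasing dimension, and $E_S$ is the exceptional divisor corresponding to $V_S$.
\end{theorem}

In particular $f_n$ is an isomorphism over the open set of points with distinct coordinates, which we identify with its preimage $M_{0,n}$. The group $\Pic(\Mo{n})$ is freely generated by $\Psi_n=f_n^*\O(1)$ and the $E_S$, and the canonical class is
\begin{equation}\label{eq:K}
K=-(n-2)\Psi_n+\sum_{S\subsetneq N,\ |S|\geq3}(|S|-2)E_S .
\end{equation}

\begin{definition}
For $T\subseteq N$ with $|T|\geq3$, let
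$$\rho_T:\Mo{n}\to\Mo{T\cup\{n\}}\to\P(\C^T/\C\one)$$
be the forgetful map $\phi_{N\setminus T}$ followed by the Kapranov map of the marking $n$. Put $H_T=\rho_T^*\O(1)$.
\end{definition}

The morphism $\rho_T$ resolves the linear projection $[x]\mapsto[x|_T]$. For $T\neq N$, the class $H_T$ is therefore the strict transform of a general hyperplane through $V_T$. Such a hyperplane contains $V_S$ exactly when $S\supseteq T$. Since $H_N=\Psi_n$, in all cases we get
\begin{equation}\label{eq:H}
H_T=\Psi_n-\sum_{T\subseteq S\subsetneq N}E_S .
\end{equation}
These relations are triangular, with $\pm1$ on the diagonal, so \emph{the $H_T$ form a basis of $\Pic(\Mo{n})$}.

We also use the rigidity lemma \cite[Lemma 1.15]{De}. It says that if $\sigma:M\to Z$ and $f:M\to X$ are morphisms of projective varieties, $\sigma_*\O_M=\O_Z$, and $f$ is constant on every fiber of $\sigma$, then $f=g\circ\sigma$ for a morphism $g:Z\to X$.

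\section{Lines and plane configurations}\label{sec:lines}

A \emph{configuration} is a family $p=(p_a)_{a\in S}$ of points of $\C^2$, not necessarily distinct, indexed by a subset $S\subseteq N$. We say that $T\subseteq S$ is \emph{collinear} for $p$ if some affine line contains all the $p_a$ with $a\in T$.

\begin{lemma}\label{lem:curve}
For every configuration $p=(p_a)_{a\in S}$ there is a morphism $\gamma_p:\P^1\to\Mo{n}$ with
$$\deg\gamma_p^*H_T=
\begin{cases}
1&\text{if $T\subseteq S$ and $T$ is not collinear for $p$,}\\
0&\text{otherwise.}
\end{cases}$$
\end{lemma}

\begin{proof}
If $S$ is collinear, take $\gamma_p$ constant. Otherwise let $\lambda$ be a general linear form on $\C^2$. On $\Gamma=\C\cup\{\infty\}$, place the marking $a\in S$ at $\lambda(p_a)$, and the marking $n$ together with those of $N\setminus S$ at $\infty$. Wherever several markings fall on the same point, attach there a smooth rational tail carrying them, in positions independent of $\lambda$. The resulting curve is stable and depends only on the class $[\lambda]\in\P^1$. This gives a rational map from $\P^1$ to $\Mo{n}$, which extends to a morphism $\gamma_p$.

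We compute $\rho_T\circ\gamma_p$ at a general $[\lambda]$, by forgetting $N\setminus T$ and applying Theorem \ref{th:kap}. If $T\not\subseteq S$, the tail at $\infty$ survives and is the component through the marking $n$. If $T\subseteq S$ and the $p_a$, $a\in T$, all coincide, only the tail carrying $T$ survives. In both cases $\rho_T$ is read on a fixed tail, so $\rho_T\circ\gamma_p$ is constant.

In the remaining case $\Gamma$ survives, with the marking $n$ at $\infty$, and
$$\rho_T(\gamma_p[\lambda])=[(\lambda(p_a))_{a\in T}]\in\P(\C^T/\C\one).$$
This is induced by a linear map whose rank is the dimension of the affine span of the $p_a$, $a\in T$. So it is constant if $T$ is collinear, and an isomorphism onto a line if not.
\end{proof}

Now let $\ell\subset\P^{n-3}$ be a line meeting $M_{0,n}$, and let $C\subset\Mo{n}$ be its strict transform. Choose $u,v\in\C^N$ whose classes span $\ell$, and put
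$$p_a=(u_a,v_a),\qquad a\in N.$$
These points are distinct because $\ell$ meets $M_{0,n}$. They are not all collinear because $u,v,\one$ are independent. By construction $f_n\circ\gamma_p$ is the linear parametrization of $\ell$ given by $u$ and $v$, so $\gamma_p$ is an isomorphism onto $C$.

Let $T_1,\dots,T_k\subsetneq N$ be the maximal collinear sets having at least three elements. Every collinear set with at least three elements lies in exactly one of them. Put $I_j=N\setminus T_j$ and
\begin{equation}\label{eq:psi}
\psi=\prod_{j=1}^k\phi_{I_j}:\Mo{n}\to Y:=\prod_{j=1}^k\Mo{T_j\cup\{n\}},
\end{equation}
where $Y$ is a point if $k=0$. The morphism $\psi$ contracts $C$, since any two general projections of a collinear set differ by an affine transformation. Thus the next statement gives Theorem \ref{th:nefintro}.

\begin{theorem}\label{th:nef}
If $D\in\Pic(\Mo{n})$ is nef and $D\cdot C=0$, then $D\in\psi^*\Pic(Y)$.
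\end{theorem}

\begin{proof}
Write $D=\sum c_TH_T$, and for $S\subseteq N$ set
$$b(S)=\sum_{\substack{T\subseteq S\\ T\text{ not collinear for }p}}c_T .$$
Then $b(\emptyset)=0$, and $b(N)=D\cdot C=0$ by Lemma \ref{lem:curve}.

We claim that $b$ is nondecreasing. Let $i\in N\setminus S$. Define a configuration $p'$ on $S\cup\{i\}$ by keeping $p'_i=p_i$ and projecting the points $p_a$, $a\in S$, from $p_i$ to a general line. A set $T\subseteq S\cup\{i\}$ that omits $i$ is collinear for $p'$. One that contains $i$ is collinear for $p'$ if and only if it is collinear for $p$. Hence, by Lemma \ref{lem:curve} and the nefness of $D$,
$$b(S\cup\{i\})-b(S)=\deg\gamma_{p'}^*D\geq0 .$$

It follows that $b$ vanishes identically. By induction on $|T|$, we get $c_T=0$ for every $T$ that is not collinear for $p$. Every other $T$ lies in some $T_j$. Then $\rho_T$ factors through $\phi_{I_j}$, so $H_T$ is a pullback by $\psi$.
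\end{proof}

\section{Linear fibrations}\label{sec:linear}

Our terminology agrees with \cite{BM}.

\begin{definition}
A \emph{fibration} of $\Mo{n}$ is a surjective morphism $f:\Mo{n}\to X$ with connected fibers, where $X$ is a projective variety of dimension less than $n-3$. It is \emph{linear} if, for some $i$, the Kapranov map $f_i$ sends its general fiber onto a linear subspace of $\P^{n-3}$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume that $i=n$. Let $F$ be a general fiber of $f$, of dimension $d=n-3-\dim X\geq1$, and let $L=f_n(F)\cong\P^d$. The fiber $F$ is smooth and connected, has trivial normal bundle, and meets $M_{0,n}$. The morphism $F\to L$ is birational, so it is an isomorphism over the complement of a closed subset of $L$ of codimension at least two. Choose a line $\ell\subset L$ that avoids this subset and meets $M_{0,n}$. Its strict transform $C$ lies in $F$. Let $T_1,\dots,T_k$ and $\psi:\Mo{n}\to Y$ be attached to $\ell$ as in \eqref{eq:psi}.

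\smallskip
\emph{Step 1: $\dim Y=\dim X$.} By adjunction,
$$K\cdot C=K_F\cdot C=K_L\cdot\ell=-(d+1).$$
On the other hand $\Psi_n\cdot C=1$. So \eqref{eq:H} and Lemma \ref{lem:curve} give, for every $T\subseteq N$ with $|T|\geq3$,
$$\sum_{T\subseteq S\subsetneq N}E_S\cdot C=1-H_T\cdot C=\#\{j: T\subseteq T_j\}.$$
By descending induction on $|S|$, the number $E_S\cdot C$ is $1$ if $S$ is one of the $T_j$, and $0$ otherwise. Now \eqref{eq:K} yields
$$-(d+1)=-(n-2)+\sum_{j=1}^k(|T_j|-2)=-(n-2)+\dim Y,$$
that is, $\dim Y=n-3-d=\dim X$.

\smallskip
\emph{Step 2: $\psi$ is surjective.} Let
$$\Mo{n}\xrightarrow{\ \sigma\ }Z\xrightarrow{\ \nu\ }Y$$
be the Stein factorization of $\psi$, and let $A$ be ample on $X$. The class $f^*A$ is nef and has degree zero on $C$. By Theorem \ref{th:nef} it is a pullback by $\psi$, so it is trivial on every fiber of $\sigma$. These fibers are connected and $A$ is ample, so $f$ is constant on them. By the rigidity lemma, $f=g\circ\sigma$ for a surjective morphism $g:Z\to X$. Hence $\dim Z\geq\dim X=\dim Y$. Since $\nu$ is finite and $Y$ is irreducible, $\nu$ and $\psi$ are surjective.

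\smallskip
\emph{Step 3: $\nu$ is an isomorphism and $g$ is birational.} Let $y\in Y$ be general, with $j$-th component represented by $y_j\in\C^{T_j}$. Then $\psi^{-1}(y)\cap M_{0,n}$ is the intersection of $M_{0,n}$ with the linear space
$$\{[x]\in\P^{n-3}:\ x|_{T_j}\in\C\one+\C y_j\ \text{ for all } j\}.$$
For dimension reasons, no component of the general fiber $\psi^{-1}(y)$ lies in the boundary of $\Mo{n}$. This fiber is therefore irreducible, and $\nu$ has degree one. A finite birational morphism onto the smooth variety $Y$ is an isomorphism, so we may identify $Z$ with $Y$ and write $f=g\circ\psi$.

Finally, $g$ is a surjection between varieties of the same dimension, and its fibers are connected, being images of fibers of $f$. In characteristic zero this makes $g$ birational.
\end{proof}

\begin{remark}\label{rem:special}
In the last part of the proof in \cite{BM}, the class $f^*A$ is said to be $\psi$-numerically trivial because it is base point free and trivial on the general fiber of $\psi$. This step needs an argument that depends on the sets $I_j$. For instance, on $\Mo{6}$ the morphisms $\phi_{\{1\}}$ and $\phi_{\{1,2\}}\times\phi_{\{1,3\}}$ have the same general fiber. The first does not factor through the second, because the birational morphism $\Mo{5}\to\P^1\times\P^1$ relating them contracts curves. Bruno and Mella are aware of this example and exclude it by a condition on the $I_j$. Theorem \ref{th:nef} proves the step for the sets $I_j$ defined by the maximal collinear sets.
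\end{remark}

\end{document}
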